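\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\HP}{\mathbb{H}{\rm P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FG}{\mathbf{FG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Self maps of $\HP^n$ via addition of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Granja's theorem that the Feder--Gitler conjecture on the degrees of self maps of $\HP^n$ holds for $n\leq 5$. The maps are built by elementary obstruction theory on $\HP^n\times\HP^n$, without the unstable Adams spectral sequence or the $e$-invariant. A separate argument recovers and improves Granja's bounds for larger $n$.
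\end{abstract}

\maketitle

\section{Introduction}

The integral cohomology of the quaternionic projective space $\HP^n$ is generated by a class $u$ of dimension $4$. A self map $f$ multiplies $u$ by an integer $\deg(f)$, its \emph{degree}. Let $\RR_n$ be the set of integers which arise in this way.

The set $\RR_\infty$ consists of zero and the odd squares \cite{Su,FG}. For finite $n$, Feder and Gitler \cite{FG} proved that $\RR_n$ is contained in the set $\FG_n$ of integers $k$ satisfying
\[
C_j:\qquad \prod_{i=0}^{j-1}(k-i^2)\equiv 0 \bmod
\begin{cases}(2j)! & \text{for $j$ even,}\\ (2j)!/2 & \text{for $j$ odd,}\end{cases}
\]
for all $j\leq n$.

\begin{conj}[Feder and Gitler]
Every element of $\FG_n$ belongs to $\RR_n$.
\end{conj}

The case $n=2$ is due to Arkowitz and Curjel \cite{AC}, and the case $n=3$ to McGibbon \cite{MG}. Granja \cite{Gr} settled the next two. Our purpose is to give a simpler proof of his theorem.

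\begin{thm}[Granja]\label{main}
If $n\leq 5$ then $\RR_n=\FG_n$.
\end{thm}

The proof in \cite{Gr} takes place high in an unstable Adams resolution. It needs the calculations of Mahowald, Miller and Harper--Miller along the vanishing line, an identification of the classes found there, and a comparison of the congruences with the $e$-invariant.

We add degrees instead. If two maps $\HP^n\to\HP^\infty$ extend together over the $4n$-skeleton of $\HP^n\times\HP^n$, then the diagonal gives a map whose degree is the sum of theirs. The obstructions to such an extension lie on products of \emph{smaller} projective spaces, and we kill them with self maps of the factors which have already been constructed. Besides Sullivan's maps, we use the low homotopy groups of $S^3$, one composition from Toda's book and a classical formula for a Whitehead product.

Maps out of products of projective spaces are familiar in the study of gauge groups and higher homotopy commutativity \cite{KK}. The closest precedent we know is \cite[Section 7]{Ts}, where Tsutaya kills obstructions on $S^4\times\HP^n$ with self maps of $S^4$.

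Granja deduced Theorem \ref{main} from an estimate valid for all $n$ \cite[Theorem 4.3]{Gr}. We do not need such an estimate, but it too can be proved without the spectral sequence. For an odd prime $p$ put $m=(p-1)/2$ and $s=\max(4,p-1)$, and define
\[
h(2,n)=3\lfloor n/2\rfloor,\qquad
h(p,n)=2+\max\left(0,\left\lfloor \tfrac{n-1}{m}\right\rfloor-s\right).
\]

\begin{thm}\label{general}
For every prime $p$ and every $n$, each element of $p^{h(p,n)}\Z_{(p)}$ is the degree of a self map of $\HP^n_{(p)}$.
\end{thm}

Together with the maps built for Theorem \ref{main}, this contains Granja's estimate and improves it for large $n$ at every prime (Remark \ref{compare}).

Section \ref{local} reduces Theorem \ref{main} to a short list of local cases, Section \ref{obstructions} describes the obstructions, and Section \ref{products} completes the proof. Section \ref{bsp} is devoted to Theorem \ref{general} and plays no part in the proof of Theorem \ref{main}.

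\section{The conjecture at a prime}\label{local}

Write $P=\HP^\infty$ and $P^n=\HP^n$. Cellular approximation identifies self maps of $P^n$ with maps $P^n\to P$. Let $\RR_{n,p}\subset\Z_{(p)}$ be the set of degrees of maps $P^n\to P_{(p)}$. The fiber of $u\colon P\to K(\Z,4)$ has finite homotopy groups, so $P$ is the homotopy pullback of
\[
K(\Z,4)\longrightarrow \prod_p K(\Z_{(p)},4)\longleftarrow\prod_p P_{(p)}.
\]
Hence an integer lies in $\RR_n$ as soon as it lies in every $\RR_{n,p}$. We quote the following from \cite{Su} and \cite[p.~103]{Re}.

\begin{prop}[Sullivan, Rector]\label{sullivan}
The set $\RR_{\infty,p}$ contains the odd squares, and all elements of $\Z_{(p)}$ which are squares of $p$-adic units.
\end{prop}

Degrees multiply under composition, so in realizing an element of $\Z_{(p)}$ we may always clear its denominator by a square. The cases not covered by Proposition \ref{sullivan} are as follows.

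\begin{lemma}\label{cases}
Suppose that $k\in\FG_n$ is not the square of a $p$-adic unit.
\begin{enumerate}[(a)]
\item For $p=2$, we have $8\mid k$ if $n\geq2$, and $32\mid k$ if $n\geq4$.
\item For $p$ odd, we have $p\mid k$ if $2n>p$, and $p^2\mid k$ if $n\geq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By $C_2$, $k$ is $0$ or $1$ modulo $8$, and in the second case it is the square of a $2$-adic unit. If $8\mid k$, then $(k-1)(k-4)(k-9)$ is $4$ times an odd number. As $2^7\mid 8!$, the congruence $C_4$ gives $32\mid k$.

(b) By $C_{(p+1)/2}$, $k$ is a square modulo $p$, so $p\mid k$ by Hensel's lemma. Then $k-i^2$ is prime to $p$ for $0<i<p$, and $C_p$ gives $p^2\mid k$.
\end{proof}

\section{Obstructions to extension}\label{obstructions}

From now on spaces and groups are localized at a prime $p$, and maps between complexes are taken to be cellular.

Let $X$ be a connected complex whose cells have dimensions divisible by $4$, and let $X_n$ be its $4n$-skeleton. Composing a map $F\colon X_n\to P$ with the attaching maps of the next cells defines a homomorphism
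\[
o(F)\colon H_{4n+4}X\to\pi_{4n+3}P,
\]
which vanishes exactly when $F$ extends over $X_{n+1}$. For a map $g\colon X'\to X$ of such complexes,
\begin{equation}\label{natural}
o(Fg)=o(F)\circ g_*.
\end{equation}
When $X=P$ we regard $o(F)$ as the element $F\circ\gamma_n$, where $\gamma_n\colon S^{4n+3}\to P^n$ is the Hopf map. We write $\iota$ for the inclusion of the bottom cell.

Since $\Omega P\simeq S^3$, the relevant groups can be read from \cite[Chapter XIV]{To}. Before localization they are
\begin{equation}\label{table}
\begin{gathered}
\pi_7P=\Z/12,\quad \pi_{11}P=\Z/15,\quad \pi_{15}P=\Z/84\oplus(\Z/2)^2,\quad \pi_{19}P=\Z/30,\\
\pi_8P=\pi_{12}P=\Z/2,\quad \pi_{16}P=(\Z/2)^2.
\end{gathered}
\end{equation}
We need the Whitehead product formula of Barratt, James and Stein \cite[(4.1)--(4.3)]{BJS},
\begin{equation}\label{bjs}
[\gamma_n,\iota]=\pm(n+1)\,\gamma_n\circ\nu\in\pi_{4n+6}P^n,
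\end{equation}
where $\nu$ generates the $3$-stem. We also need one fact about compositions:
\begin{equation}\label{toda}
\text{for $p=2$, the nonzero element $\bar\varepsilon_3\in\pi_{18}S^3$ satisfies $\bar\varepsilon_3\circ\nu\neq0$.}
\end{equation}
Indeed, the Hopf invariant of $\bar\varepsilon_3$ is $\nu_5\sigma_8\nu_{15}$ modulo $\nu_5\eta_8\mu_9$ \cite[Lemma 10.2]{To}, and $\mu_9\nu_{18}\in\pi_{21}S^9=0$. So $\bar\varepsilon_3\nu_{18}$ has Hopf invariant $\nu_5\sigma_8\nu_{15}^2=\eta_5\bar\varepsilon_6\neq0$ \cite[Lemma 12.10, Theorem 12.6]{To}.

\begin{lemma}\label{fourfive}
For $p=2$, every map $f\colon P^4\to P$ of even degree extends over $P^5$.
\end{lemma}

\begin{proof}
Apply $f$ to \eqref{bjs} with $n=4$. Since $o(f)\in\pi_{19}P=\Z/2$, we get
\[
o(f)\circ\nu=5\,o(f)\circ\nu=\pm\deg(f)\,[o(f),\iota]=0.
\]
By \eqref{toda}, this forces $o(f)=0$.
\end{proof}

\section{Construction of maps by addition}\label{products}

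Put $P^{i,j}=P^i\times P^j$, and let $e_{ij}$ be its top cell. If $g$ is a self map of $P^i$ and $\Delta\colon P\to P\times P$ is a cellular approximation to the diagonal, then in homology
\begin{equation}\label{homology}
(g\times1)_*e_{ij}=\deg(g)^i\,e_{ij},\qquad \Delta_*[P^n]=\sum_{i+j=n}e_{ij}.
\end{equation}

\begin{prop}\label{two}
We have $8\Z_{(2)}\subset\RR_{3,2}$ and $32\Z_{(2)}\subset\RR_{5,2}$.
\end{prop}

\begin{proof}
By \eqref{table}, $\pi_{11}P=0$, while $\pi_7P$ and $\pi_{15}P$ are annihilated by $4$. Since $\gamma_1$ has Hopf invariant one and $\iota\circ\gamma_1=0$ in $P$, Hilton's formula gives
\[
(k\iota)\circ\gamma_1=\pm\tbinom k2[\iota,\iota]\in\pi_7P.
\]
This vanishes when $8\mid k$. The map $k\iota$ then extends over $P^2$, and therefore over $P^3$.

Now let $32\mid k$, and choose a self map $g$ of $P^3$ of degree $k/4$. We claim that for every $f\colon P^3\to P$ of degree divisible by $4$, there is a map $f'\colon P^3\to P$ with
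\[
\deg(f')=\deg(f)+\deg(g),\qquad o(f')=o(f)+o(g).
\]
Consider the map $P^3\vee P^3\to P$ which is the inclusion on the first summand and $f$ on the second. It extends over $e_{11}$ because $\deg(f)[\iota,\iota]=0$, and over $e_{12}$ and $e_{21}$ because $\pi_{11}P=0$. We obtain a map $G\colon(P\times P)_3\to P$.

The composite $G'=G(g\times1)$ restricts to $g$ and $f$ on the two axes. By \eqref{natural} and \eqref{homology}, its obstructions on $e_{13}$, $e_{22}$ and $e_{31}$ are multiples of $\deg(g)$, so they vanish. By the same two formulas, $f'=G'\Delta$ has the properties claimed.

Starting from $f=g$ and using the claim three times, we get a map $P^3\to P$ of degree $k$ with obstruction $4\,o(g)=0$. It extends over $P^4$, and then over $P^5$ by Lemma \ref{fourfive}.
\end{proof}

\begin{prop}\label{odd}
Let $p$ be odd. Then $\RR_{n,p}=\Z_{(p)}$ for $2n<p$, and
\[
p\Z_{(p)}\subset\RR_{p-1,p},\qquad p^2\Z_{(p)}\subset\RR_{5,p}.
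\]
\end{prop}

\begin{proof}
For $4<i<4p-2$, the only nonzero group $\pi_iP$ is $\pi_{2p+1}P=\Z/p$ \cite[Theorem 13.4]{To}. This gives the first assertion. It also shows that the only obstruction to lifting $ku\colon P^{p-1}\to K(\Z_{(p)},4)$ to $P$ is a class pulled back from $H^{2p+2}(K(\Z_{(p)},4);\F_p)$. Such a class is a polynomial in Steenrod operations applied to the mod $p$ reduction of $ku$, so it vanishes if $p\mid k$. This gives the second assertion.

By Proposition \ref{sullivan}, $\RR_{5,p}$ contains $p^2$ and $p^2(1-p)$. Every integer multiple of $p^2$ is a sum of copies of these two numbers. It therefore suffices to show that if $a,b\in\RR_{5,p}$ are multiples of $p^2$, then $a+b\in\RR_{5,p}$.

Say that a pair $(x,y)$ is \emph{realized} on a subcomplex of $(P\times P)_5$ if some map from it to $P$ pulls $u$ back to $x(u\times1)+y(1\times u)$. By \eqref{table}, $\pi_8P=\pi_{12}P=\pi_{16}P=0$, so on a subcomplex of dimension at most $16$ such a map is unique up to homotopy. Attaching one cell at a time, we see that a pair is realized on a subcomplex as soon as it is realized on each $P^{i,j}$ contained in it.

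The groups $\pi_7P$, $\pi_{11}P$, $\pi_{15}P$ and $\pi_{19}P$ are annihilated by $p$, and we already know that every multiple of $p$ is the degree of a self map of $P^2$. So \eqref{natural} and \eqref{homology} give the following rule, for $i,j\geq1$ and $i+j\leq5$.
\begin{quote}
Suppose $(x,y)$ is realized on $P^{i-1,j}$ and on $P^{i,j-1}$, and let $p\mid c$. If $i\leq2$, then $(cx,y)$ is realized on $P^{i,j}$. If $j\leq2$, then $(x,cy)$ is realized on $P^{i,j}$.
\end{quote}
Starting from $(1,1)$ on $P^1\vee P^1$, each row of the table below follows from the preceding one by this rule. The last column lists axes on which the pair is already known to be realized.
\[
\begin{array}{c|c|l|l}
c&\text{pair}&\text{realized by the rule on}&\text{also realized on}\\ \hline
p&(1,p)&P^{1,1}&P^{2,0},\ P^{0,2}\\
b/p&(1,b)&P^{1,2},\ P^{2,1}&P^{0,3}\\
p&(p,b)&P^{1,3},\ P^{2,2}&P^{0,4}\\
a/p&(a,b)&P^{1,4},\ P^{2,3}&P^{0,5}
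\end{array}
\]
By symmetry, $(a,b)$ is also realized on $P^{4,1}$, $P^{3,2}$ and $P^{5,0}$. Hence it is realized on $(P\times P)_5$, and composing with $\Delta$ gives a map $P^5\to P$ of degree $a+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\leq5$ and $k\in\FG_n$. If $k$ is the square of a $p$-adic unit, then $k\in\RR_{n,p}$ by Proposition \ref{sullivan}. Otherwise $k\in\RR_{n,p}$ by Lemma \ref{cases} and Propositions \ref{two} and \ref{odd}, the case $n=1$ being trivial. Thus $k\in\RR_n$. The reverse inclusion is the theorem of Feder and Gitler.
\end{proof}

\section{Construction of maps for larger $n$}\label{bsp}

For Theorem \ref{general} we use a source in which maps can always be added. Let $W=BSp$, with its Schubert cells. These have dimensions divisible by $4$, and $W_1=S^4$. Degrees will be measured on this sphere. The multiples of the inclusion $P\to W$ give maps $P^n\to W_n$ of every degree. So it is enough to construct a single map $W_n\to P$ whose degree is $p^{h(p,n)}$ times a unit.

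By the exponent theorems of James \cite{Ja} and Selick \cite{Se}, the groups $\pi_iP$ with $i>4$ are annihilated by $4$ if $p=2$, and by $p$ if $p$ is odd. We will kill obstructions with the following self map $\theta$ of $W$.
\begin{itemize}
\item For $p=2$, let $\theta$ be the composite $BSp\to BSU\xrightarrow{\psi^2}BSU\to BSp$ of the standard maps and the Adams operation. It has degree $8$, and $\theta_*$ is divisible by $4^j$ on $H_{4j}W$.
\item For $p$ odd, the Adams operations $\psi^l$ are commuting $H$-maps of $W$, and $\psi^l$ multiplies $H_{4j}W$ by $l^{2j}$. Let $\theta=\psi^{1+p}-1$, which has degree $p(p+2)$. Since $\psi^{1+p}$ is the identity on mod $p$ homology, $\theta$ is zero on reduced mod $p$ homology.
\end{itemize}

At the prime $2$, one application of $\theta$ gains two skeleta.

\begin{lemma}\label{twolayers}
Let $p=2$ and $n\geq3$. If there is a map $F\colon W_n\to P$ of even degree, then there is a map $W_{n+2}\to P$ of degree $8\deg(F)$.
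\end{lemma}

\begin{proof}
Put $A=W_n$, $B=W_{n+1}$ and $d=4n+4$. Let $e_i\in\pi_d(B,A)\cong H_dW$ be the classes of the $d$-cells. Form $B'$ from $A$ by attaching cells $e_i'$ along the classes $4\,\partial e_i$. Then $F$ extends to $F'\colon B'\to P$, and the identity of $A$ extends to $j\colon B'\to B$ with $j_*e_i'=4e_i$.

As $\theta_*$ is divisible by $32$ on $H_dW$, we can extend $\theta|_A$ to $\theta'\colon B\to B'$ with $j_*\theta'_*e_i=\theta_*e_i$, and each $\theta'_*e_i$ is divisible by $8$. On each cell, $j\theta'$ and $\theta$ differ by an element coming from $\pi_dA$. After correcting $\theta'$ by these elements, we have $j\theta'\simeq\theta$. We will show that $F'\theta'$ extends over $W_{n+2}$.

The homotopy fiber of $A\to B$ has reduced homology $H_{*+1}(B,A)\otimes H_*\Omega B$, and $H_*\Omega B$ begins in degrees $0,3,7$. Through dimension $d+5$ the fiber is thus a wedge of spheres, given by the $e_i$ and the relative Whitehead products $[e_i,\iota]$. Since the $4$-stem is zero,
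\[
\pi_{d+3}(B,A)=\bigoplus_i\bigl(\Z/8\{e_i\nu\}\oplus\Z_{(2)}\{[e_i,\iota]\}\bigr),\qquad
\pi_{d+4}(B,A)=\bigoplus_i\Z/2\{[e_i,\iota]\eta\}.
\]
The same holds for $B'$, and in these bases $j_*$ is multiplication by $4$. We draw three conclusions.
\begin{enumerate}[(i)]
\item $j_*$ is injective on $8\pi_{d+3}(B',A)$, and this subgroup contains $\theta'_*\pi_{d+3}(B,A)$.
\item $j_*\pi_{d+3}B'$ contains $4\pi_{d+3}B$, by the exact sequences of the two pairs.
\item $F$ annihilates the kernel of $\pi_{d+3}A\to\pi_{d+3}B$. Indeed, this kernel is generated by the classes $[\partial e_i,\iota]\eta$, and $\deg(F)$ is even.
\end{enumerate}

Let $\gamma\in\pi_{d+3}B$ attach a cell of $W_{n+2}$. Since $\theta_*$ is divisible by $32$ on $H_{d+4}W$, the class $\theta\gamma$ is divisible by $32$. By (ii), $\theta\gamma=8j_*z$ for some $z\in\pi_{d+3}B'$. The element $\theta'\gamma-8z$ is killed by $j_*$. It therefore comes from $\pi_{d+3}A$ by (i), and is killed by $F'$ by (iii). Hence $F'\theta'\gamma=8F'z=0$.
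\end{proof}

Now let $p$ be odd, and put $N=1+sm$. Up to $W_N$ we use the $e$-invariant, adapting to $W$ the idea of \cite[Proposition 4.2]{Gr}.

\begin{lemma}\label{einv}
If $n<N$, then every map $F\colon W_n\to P$ of degree $p^2$ extends over $W_{n+1}$.
\end{lemma}

\begin{proof}
The generator of $K(P)$ has Chern character $\phi(u)=\sum_{r\geq1}2u^r/(2r)!$. By the splitting principle, $y=F^*u=p^2\sum u_i$, and $\ch K(W)$ consists of the symmetric power series in the $x_i=\phi(u_i)$ with coefficients in $\Z_{(p)}$.

We first check that $\phi(y)\in\ch K(W_N)$. Inverting $\phi$, as in \cite[Section 3]{Ts}, gives
\[
y=\sum_{j\geq1}c_j\sum_ix_i^j,\qquad c_j=\frac{(-1)^{j-1}2p^2}{j^2\binom{2j}{j}}.
\]
For $j\leq N$ we have $c_j\in\Z_{(p)}$, and $p\mid c_j$ if $j<p$. When $p=3$ this is seen from the denominators $2,24,180,1120,6300$. When $p>3$ it holds because $2j<p^2$, so that $\binom{2j}{j}$ has valuation at most $1$, and is prime to $p$ if $p\mid j$.

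It follows that the terms of $y^r$ of degree at most $N$ in the $x_i$ are integral and have valuation at least $t=r-\lfloor(N-r)/(p-1)\rfloor$. We need $t$ to be at least the valuation of $(2r)!$ for $m<r\leq N$. If $p>3$, that valuation is $\lfloor2r/p\rfloor\leq r-m+1\leq t$. If $p=3$ and $r=2,3,4,5$, the valuations are $1,2,2,4$, while $t=1,2,4,5$. This completes the check.

Let $X$ be the union of $W_n$ and one $(4n+4)$-cell, and let $\alpha$ be the obstruction on this cell. Then $F$ extends to a map $X\to C=P\cup_\alpha e^{4n+4}$ of degree one on the new cell. Extend the generator of $K(P)$ over $C$. Its Chern character becomes $\phi(u)+\lambda z$, where $z$ is dual to the new cell. Restriction to the bottom cell and the new cell shows that $\lambda\in\Q/\Z_{(p)}$ is the complex $e$-invariant of the element of $\pi_{4n+2}S^3$ adjoint to $\alpha$. Pulling back to $X$ and subtracting $\phi(y)$, we find that $\lambda$ times the top class of $X$ lies in $\ch K(X)$. So $\lambda\in\Z_{(p)}$.

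For $n<N$, the group $\pi_{4n+2}S^3$ is either zero or cyclic of order $p$ on one of Toda's elements $\alpha_i$ \cite[Theorems 13.4, 13.9, 13.10]{To}. These have nonzero $e$-invariant \cite[Proposition 12.7]{Ad}. Hence $\alpha=0$.
\end{proof}

Beyond $W_N$, a symmetry shows that only one skeleton in every $m$ requires $\theta$. Let $l$ be a primitive root modulo $p$, and let $\sigma$ be a self equivalence of $P$ of degree $l^2$. Since $\Omega\sigma$ is homotopic to a power map of $S^3$, $\sigma$ multiplies $\pi_*P$ by $l^2$. Let $T$ act on homotopy classes of maps $F\colon W_n\to P$ by $TF=\sigma^{-1}F\psi^l$. Call $F$ \emph{balanced} if it is fixed by $T^q$ for some power $q$ of $p$. Every map $W_1\to P$ is balanced, and $F\theta$ is balanced whenever $F$ is.

\begin{lemma}\label{balanced}
Let $F\colon W_n\to P$ be balanced. If $m\nmid n$, then $o(F)=0$. Whenever $o(F)=0$, the map $F$ has a balanced extension over $W_{n+1}$.
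\end{lemma}

\begin{proof}
Suppose $T^qF=F$, and put $\mu=l^{2nq}\in\F_p$. By \eqref{natural}, $o(TF)=l^{2n}o(F)$, so $o(F)=\mu\,o(F)$. As $\mu\neq1$ when $m\nmid n$, the first assertion follows.

If $o(F)=0$, the $\F_p$-vector space $\Hom(H_{4n+4}W,\pi_{4n+4}P)$ acts transitively on the homotopy classes of extensions of $F$. Choose an extension $G$ and write $T^qG=G+w$. Naturality of difference cochains gives $T^q(G+v)=G+w+\mu v$. If $\mu\neq1$, then $T^q$ fixes $G+w/(1-\mu)$. If $\mu=1$, then $T^{pq}$ fixes $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $p=2$. By \eqref{natural}, $\iota\theta\colon W_1\to P$ extends over $W_2$, and then over $W_3$ because $\pi_{11}P=0$. Lemma \ref{twolayers} now gives maps $W_{2r+1}\to P$ of degree $8^r$ for all $r$.

Let $p$ be odd. Lemmas \ref{einv} and \ref{balanced} give a balanced map $W_N\to P$ of degree $p^2$. A balanced map $F$ on $W_i$ has a balanced extension over $W_{i+1}$ if $m\nmid i$. If $m\mid i$, then $F\theta$ has one, since $o(F\theta)=0$ by \eqref{natural}. On the way to $W_n$ we therefore use $\theta$ once for each multiple of $m$ in the interval $[N,n-1]$. There are $h(p,n)-2$ of these, and each raises the valuation of the degree by one.
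\end{proof}

\begin{remark}\label{compare}
Theorem 4.3 of \cite{Gr} states that $p^{f(p,n)}\Z_{(p)}\subset\RR_{n,p}$ for an explicit function $f$. Every case of it follows from the results above.
\begin{enumerate}[(a)]
\item For $p=2$ and $n\leq5$, the values of $f$ are $0,3,3,5,5$, as in Proposition \ref{two}. For $n\geq6$ we have $f(2,n)=4\lfloor n/2\rfloor-3\geq h(2,n)$, with strict inequality from $n=8$ on.
\item For $p$ odd, $f$ is $0$ when $2n<p$ and $1$ for the remaining $n<p$, as in Proposition \ref{odd}. We have $f=h=2$ for $p\leq n\leq N$, and $f(3,6)=h(3,6)=3$. In all other cases $f(p,n)=\lceil(n-1)/m\rceil-1>h(p,n)$.
\end{enumerate}
\end{remark}

\begin{remark}
These results do not settle the conjecture for $n=6$. At the prime $2$, that case calls for all multiples of $2^5$, whereas Theorem \ref{general} supplies only the multiples of $2^9$.
\end{remark}

\end{document}
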